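\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conclusion}[theorem]{Conclusion}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\irr}{\operatorname{irr}}
\newcommand{\cf}{\operatorname{cf}}

\title{On the gap between irr and the cardinality of a Boolean Algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Annotated Content}

\noindent\S1\quad Chains of subalgebras and simple extensions
\begin{quote}
[We give a criterion for the existence of large irredundant sets. To a simple extension $A\subseteq\langle A\cup\{x\}\rangle$ inside $B$ we attach a subalgebra and an ideal of $B$, which compare $x$ with the other elements of $B$.]
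\end{quote}

\noindent\S2\quad The bound
\begin{quote}
[We prove in ZFC that $|B|\le\irr(B)^{++}$ for every infinite Boolean Algebra $B$, where $\irr$ is the irredundance. So every Boolean Algebra of cardinality $\ge\aleph_3$ has an uncountable irredundant subset, whatever the value of the continuum. This answers Shelah's question whether $|B|<\irr(B)^{+\omega}$, see \cite[Question 0.3]{Sh652}. By \cite{BK}, the two successors cannot be replaced by one.]
\end{quote}

\noindent\S3\quad Ultraproducts and function spaces
\begin{quote}
[For every ultrafilter $D$, the cardinal $\irr(\prod_{i<\kappa}B_i/D)$ is at most two steps above, and at most one step below, $|\prod_{i<\kappa}\irr(B_i)/D|$. For $K$ compact, totally disconnected and of weight $\ge\aleph_3$, the space $C(K)$ has an uncountable biorthogonal system.]
\end{quote}

Shelah \cite{Sh703} showed that $\irr$ can consistently drop in an ultraproduct. How far it can rise depends on how much larger than $\irr(B)$ the algebra $B$ can be. The known upper bounds were $|B|\le 2^{\irr(B)}$, due to McKenzie (see \cite[4.23]{Ko}), and $|B|\le\irr(B)+\mathrm{hL}(B)^+$, due to Todor\v cevi\'c \cite{To} (see also \cite{Hi}); here $\mathrm{hL}$ is the hereditary Lindel\"of degree. An uncountable $B$ with $\irr(B)=\aleph_0$ exists under $\diamondsuit$ (Rubin \cite{Ru}) and under CH (Kunen, see \cite{M2}). Brech and Koszmider \cite{BK} forced one of cardinality $\aleph_2$. Whether larger ones can exist was left open, see \cite[\S1]{HK}. The proof below is self-contained; for background see \cite{M2}.

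\section{Chains of subalgebras and simple extensions}

Throughout, $B$ is a Boolean Algebra, $\theta$ is an infinite cardinal and $\lambda=\theta^+$. We write $\langle X\rangle$ for the subalgebra generated by $X$. ``Increasing'' means weakly increasing when applied to a sequence of sets.

\begin{definition}
1) $X\subseteq B$ is \emph{irredundant} if $x\notin\langle X\setminus\{x\}\rangle$ for every $x\in X$.

2) $\irr(B)$ is the supremum of the cardinalities of the irredundant subsets of $B$.

3) $\irr^+(B)$ is the least cardinal which is not the cardinality of an irredundant subset of $B$.
\end{definition}

The following is McKenzie's theorem, in the form we need.

\begin{claim}\label{mck}
Assume $\irr^+(B)\le\theta$, $A$ is a subalgebra of $B$ and $J$ is a proper ideal of $A$. Then there is $P\subseteq A\setminus J$ such that $|P|\le\theta$ and for every $a\in A\setminus J$ some $p\in P$ satisfies $p-a\in J$.
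\end{claim}

\begin{proof}
Let $X$ be a maximal irredundant subset of $A/J$. Choosing a preimage for each of its members gives an irredundant subset of $B$, so $|X|<\theta$. It suffices to show that $\langle X\rangle$ is dense in $A/J$.

Suppose $a\ne0$ has no nonzero member of $\langle X\rangle$ below it. Then $a\notin\langle X\rangle$, so by maximality some $x\in X$ equals $(u\cap a)\cup(v-a)$ with $u,v\in\langle X\setminus\{x\}\rangle$. Now $x\triangle v\le a$ and $x\triangle v\in\langle X\rangle$. Hence $x=v$, a contradiction.
\end{proof}

\begin{definition}
1) A \emph{chain} is an increasing sequence $\bar A=\langle A_j:j<\lambda\rangle$ of subalgebras of $B$. It is \emph{exhaustive} if its union is $B$.

2) $Z\subseteq B$ is \emph{bounded} in $\bar A$ if $Z\subseteq A_j$ for some $j<\lambda$.
\end{definition}

\begin{claim}\label{crit}
Assume that for each $\xi<\theta$ we have a chain $\bar A^\xi$ and a set $Z_\xi\subseteq B$ such that:
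\begin{enumerate}
\item[(a)] $Z_\xi$ is not bounded in $\bar A^\xi$;
\item[(b)] if $\eta>\xi$ then $Z_\eta$ is bounded in $\bar A^\xi$;
\item[(c)] if $\eta<\xi$ then $Z_\eta\subseteq\bigcup_{j<\lambda}A^\xi_j$.
\end{enumerate}
Then $B$ has an irredundant subset of cardinality $\theta$.
\end{claim}

\begin{proof}
We choose $y_\xi\in Z_\xi$ by induction on $\xi<\theta$. As $\lambda$ is regular and $>\theta$, by (b) and (c) there is $j(\xi)<\lambda$ such that $A^\xi_{j(\xi)}$ includes $Z_\eta$ for all $\eta>\xi$ and contains $y_\eta$ for all $\eta<\xi$. By (a) choose $y_\xi\in Z_\xi\setminus A^\xi_{j(\xi)}$. In the end the subalgebra $A^\xi_{j(\xi)}$ contains every $y_\eta$ with $\eta\ne\xi$, and it omits $y_\xi$.
\end{proof}

\begin{claim}\label{bdd}
Assume $\irr^+(B)\le\theta$, $S_*\subseteq\lambda^+$ is stationary and $x_\alpha\in B$ for $\alpha\in S_*$. Then for some stationary $S\subseteq S_*$ the set $\{x_\alpha:\alpha\in S\}$ is bounded in every exhaustive chain.
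\end{claim}

\begin{proof}
Suppose not. We choose exhaustive chains $\bar A^\xi$ and sets $Z_\xi$ by induction on $\xi<\theta$. At stage $\xi$, for each $\alpha\in S_*$ there is $j<\lambda$ with $x_\alpha\in\bigcap_{\zeta<\xi}A^\zeta_j$. One $j$ works for all $\alpha$ in some stationary $S_\xi\subseteq S_*$. Let $Z_\xi=\{x_\alpha:\alpha\in S_\xi\}$, and let $\bar A^\xi$ be an exhaustive chain in which $Z_\xi$ is not bounded. Now \ref{crit} gives a contradiction.
\end{proof}

\begin{definition}\label{def}
Let $A$ be a subalgebra of $B$.

1) For $y\in B$ let $I(y,A)=\{a\in A:a\cap y\in A\}$. This is an ideal of $A$, and it is proper iff $y\notin A$.

\smallskip\noindent
Now fix $x\in B\setminus A$ and let $J=I(x,A)$. The following notions are relative to $(x,A)$.

2) The members of $A\setminus J$ are called \emph{positive}. An ideal of $A$ is \emph{$J$-dense} if it has a positive member below every positive element.

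3) $T(x,A)=\{y\in B: I(y,A)\text{ is $J$-dense}\}$.

4) $N(x,A)=\{e\in B:\text{the ideal }\{a\in A:a\cap e=0\}\text{ is $J$-dense}\}$.

5) $e\in B$ \emph{covers} $a$ if $a$ is positive and no positive $a'\le a$ is disjoint from $e$. So $e\notin N(x,A)$ iff $e$ covers some $a$.
\end{definition}

\begin{remark}
In the Stone space of $A$, the ideal $I(y,A)$ determines the closed set $F_y$ of those ultrafilters which have one extension containing $y$ and another containing $-y$. Then $y\in T(x,A)$ means that $F_y\cap F_x$ is nowhere dense in $F_x$. The point of \ref{basic}(2) below is the converse situation: if $y\notin T(x,A)$, then for a suitable piece $p\cap x\notin A$ of $x$ we have $F_{p\cap x}\subseteq F_y$.
\end{remark}

\begin{claim}\label{basic}
Let $A,x,J$ be as in \ref{def}, and let $T=T(x,A)$ and $N=N(x,A)$.

1) $T$ is a subalgebra of $B$ including $A$, and $b\cap x\notin T$ for every positive $b$.

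2) If $P$ is as in \ref{mck} for $J$ and $y\in B\setminus T$, then there is $p\in P$ such that $c\cap p\cap x\in A$ for every $c\in I(y,A)$.

3) $N$ is a proper ideal of $B$ including $J$. For positive $b$, neither $b\cap x$ nor $b-x$ is in $N$.

4) If $e$ covers $a$ and $e\le c\in A$, then $a-c\in J$.
\end{claim}

\begin{proof}
Note that the intersection of two $J$-dense ideals is $J$-dense.

1) We have $I(-y,A)=I(y,A)$ and $I(y\cap y',A)\supseteq I(y,A)\cap I(y',A)$, and $I(y,A)=A$ for $y\in A$. This gives the first assertion. If $a\le b$ is in $I(b\cap x,A)$ then $a\cap x\in A$, so $a$ is not positive.

2) There is a positive $a$ such that every member of $I(y,A)$ below $a$ is in $J$. Choose $p\in P$ with $p-a\in J$. For $c\in I(y,A)$ we have $c\cap a\in J$, and $c\cap p\le(c\cap a)\cup(p-a)$. So $c\cap p\in J$, as required.

3) $N$ is an ideal by the first sentence of the proof. If $c\in J$ and $a$ is positive, then $a-c$ is positive and disjoint from $c$; so $J\subseteq N$. If $a\in A$, $a\le b$ and $a$ is disjoint from $b\cap x$ or from $b-x$, then $a\cap x\in\{0,a\}$, so $a\in J$. Thus $b\cap x$ and $b-x$ both cover $b$. In particular $N$ is proper.

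4) The element $a-c$ of $A$ is below $a$ and disjoint from $e$.
\end{proof}

\begin{claim}\label{decide}
Assume $\irr^+(B)\le\theta$, $A$ is a subalgebra of $B$ with $|A|\le\lambda$, $x\in B\setminus A$ and $N=N(x,A)$. Assume $Z\subseteq B$ is bounded in every exhaustive chain. Then there is $E\subseteq B$ with $|E|\le\theta$ such that
\begin{enumerate}
\item[$(*)$] for every $y\in Z$ and $f\in B\setminus N$ there is $e\in E$ with $e\cap f\notin N$ and $e\cap y\in\{0,e\}$.
\end{enumerate}
\end{claim}

\begin{proof}
Let $Q\subseteq B\setminus N$ be as in \ref{mck} for the ideal $N$ of $B$. Write $A$ as the union of an increasing sequence $\langle C_j:j<\lambda\rangle$ of sets of cardinality $\le\theta$, and let $E_j=\langle Q\cup C_j\rangle$. Let $A_j$ be the set of $y\in B$ such that for every $f\in B\setminus N$ there is $e\in E_j$ with $e\cap f\notin N$ and $e\cap y\in\{0,e\}$. It suffices to show that $\langle A_j:j<\lambda\rangle$ is an exhaustive chain, for then $Z\subseteq A_j$ for some $j$ and $E=E_j$ is as required.

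The sequence is increasing, and each $A_j$ contains $0$ and is closed under complements. Let $y,y'\in A_j$ and $f\notin N$. Choose $e$ for $y$ and $f$, and then $e'$ for $y'$ and $e\cap f$. Then $e\cap e'$ works for $y\cap y'$ and $f$. So $A_j$ is a subalgebra.

Let $y\in B$. For $q\in Q$ choose $g\in\{q\cap y,q-y\}\setminus N$, and then $q'\in Q$ with $q'-g\in N$. The element $q'$ covers some $a_0$, and there is a positive $a\le a_0$ disjoint from $q'-g$. Let $e_q=a\cap q'$. Then $e_q\le g$, so $e_q\le q$ and $e_q\cap y\in\{0,e_q\}$. Also $e_q$ covers $a$, so $e_q\notin N$. As $|Q|\le\theta$, some $E_j$ contains all the $e_q$. Given $f\notin N$, take $q\in Q$ with $q-f\in N$; then $e_q\cap f\notin N$. Hence $y\in A_j$.
\end{proof}

\begin{remark}
An exhaustive chain of proper subalgebras is the algebraic form of Hu\v sek's $\lambda$-accessible diagonal \cite{Hu}. Dow and Hart \cite{DH} use $\pi$-bases of closed sets together with projections along elementary submodels to study that notion, and \ref{def} and \ref{decide} are in the same spirit. Fixing $\theta$ objects first, and only then a level $j<\theta^+$ above all of them, is an idea also found in \cite{Sh908}.
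\end{remark}

\section{The bound}

\begin{theorem}\label{main}
If $\theta$ is an infinite cardinal and $|B|\ge\theta^{++}$, then $B$ has an irredundant subset of cardinality $\theta$.

Hence every infinite Boolean Algebra $B$ satisfies
\[
|B|\le(\irr^+(B))^+\le\irr(B)^{++}.
\]
\end{theorem}

\begin{remark}
We shall build the sets $Z_\xi$ of \ref{crit} one after another. Each imposes a restriction on the later ones, and the difficulty is to meet infinitely many restrictions at once. We work inside an elementary submodel $M$, guided by one element $x_\varepsilon\notin M$. The sequence of restrictions need not belong to $M$. But $x_\varepsilon$ satisfies all of them, and \ref{basic}(2) passes them down from $x_\varepsilon$ to many elements of $M$.
\end{remark}

\begin{proof}[Proof of \ref{main}]
The second assertion follows from the first with $\theta=\irr^+(B)$. For the first, passing to a subalgebra we may assume $|B|=\theta^{++}=\lambda^+$. Assume toward a contradiction that $\irr^+(B)\le\theta$.

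\medskip\noindent\underline{Stage A}: The elements $x_\alpha$.

Let $\langle B_\alpha:\alpha<\lambda^+\rangle$ be an increasing continuous sequence of subalgebras of cardinality $\le\lambda$ with union $B$. Choose $x_\alpha\in B\setminus B_\alpha$. By \ref{bdd} there is a stationary $S\subseteq\lambda^+$ such that:
\begin{enumerate}
\item[(i)] $\cf(\alpha)=\lambda$ for $\alpha\in S$;
\item[(ii)] $x_\alpha\in B_\beta$ whenever $\alpha<\beta$ are in $S$;
\item[(iii)] $\{x_\alpha:\alpha\in S\}$ is bounded in every exhaustive chain.
\end{enumerate}
For $\alpha\in S$ let
\[
J_\alpha=I(x_\alpha,B_\alpha),\qquad T_\alpha=T(x_\alpha,B_\alpha),\qquad N_\alpha=N(x_\alpha,B_\alpha).
\]
Let $P_\alpha\subseteq B_\alpha\setminus J_\alpha$ be as in \ref{mck}. Let $E_\alpha$ be as in \ref{decide} for $B_\alpha$, $x_\alpha$ and $Z=\{x_\beta:\beta\in S\}$. Both sets have cardinality $\le\theta$.

For $Y\subseteq S$, let $Y'$ be the set of $\beta\in Y$ such that for every $b\in B_\beta\setminus J_\beta$ the set $\{\alpha\in Y\cap\beta:b\cap x_\beta\notin T_\alpha\}$ is unbounded in $\beta$. Now
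\begin{enumerate}
\item[$\boxtimes_1$] $Y\setminus Y'$ is not stationary.
\end{enumerate}
[Why? Otherwise, for each $\beta\in Y\setminus Y'$ choose a witness $b_\beta$ and let $y_\beta=b_\beta\cap x_\beta$. By Fodor's lemma there is a stationary $W\subseteq Y\setminus Y'$ such that $y_\beta\in T_\alpha$ whenever $\alpha<\beta$ are in $W$. If $\beta<\alpha$ are in $W$, then $y_\beta\in B_\alpha\subseteq T_\alpha$ by (ii). By \ref{basic}(1), $T_\alpha$ is a subalgebra omitting $y_\alpha$. So $\{y_\alpha:\alpha\in W\}$ is irredundant and of cardinality $\lambda^+$, a contradiction.]

\medskip\noindent\underline{Stage B}: The model $M$.

Let $\chi$ be a large enough regular cardinal. Let $\langle M_\alpha:\alpha<\lambda^+\rangle$ be an increasing continuous sequence of elementary submodels of $(\mathcal H(\chi),\in)$, each of cardinality $\lambda$, with $M_\alpha\in M_{\alpha+1}$ and $\lambda+1\subseteq M_0$. We demand that $B$, $S$ and the sequences chosen in Stage A belong to $M_0$. Choose $\varepsilon\in S$ with $M_\varepsilon\cap\lambda^+=\varepsilon$, and let $M=M_\varepsilon$. Then
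\begin{enumerate}
\item[$\boxtimes_2$]
\begin{enumerate}
\item[(a)] every member of $M$ of cardinality $\le\lambda$ is a subset of $M$, and $B\cap M=B_\varepsilon$;
\item[(b)] every subset of $M$ of cardinality $\le\theta$ is included in a member of $M$ of cardinality $\le\theta$;
\item[(c)] if $Y\subseteq S$ and $\varepsilon\in Y\in M$, then $\varepsilon\in Y'\in M$.
\end{enumerate}
\end{enumerate}
[Why? Clause (a) holds as $\lambda+1\subseteq M$ and $M\cap\lambda^+=\varepsilon$. For (b), as $\cf(\varepsilon)=\lambda$ the subset is included in some $M_\gamma$ with $\gamma<\varepsilon$. There is a bijection $g:\lambda\to M_\gamma$ in $M$, and the subset is included in $g[j]$ for some $j<\lambda$. For (c) use $\boxtimes_1$ and the fact that $\varepsilon$ belongs to every club of $\lambda^+$ which is in $M$.]

Let
\[
I=I(x_\varepsilon,B_\varepsilon).
\]
So $I\subseteq M$. We say that a sequence $\bar K=\langle K_j:j<\lambda\rangle$ of proper ideals of $B$ \emph{absorbs} $I$ if every $u\in I$ belongs to $K_j$ for all large enough $j<\lambda$.

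\medskip\noindent\underline{Stage C}: The inductive step. We prove
\begin{enumerate}
\item[$\boxtimes_3$] Let $U\subseteq I$ have cardinality $\le\theta$. Let $\mathcal K\subseteq M$ be a set of at most $\theta$ sequences, each absorbing $I$. Then at least one of the following holds.
\begin{enumerate}
\item[$(\alpha)$] There are $u\in I$ and $Z\subseteq B_\varepsilon$ such that
\[
|\{u\cap z:z\in Z\}|=\lambda\quad\text{and}\quad|\{v\cap z:v\in U,\ z\in Z\}|\le\theta .
\]
\item[$(\beta)$] There are $\bar K\in M$ absorbing $I$, a set $Z\subseteq I$ and $i<\lambda$ such that $Z\not\subseteq K_j$ for every $j<\lambda$, while $Z\subseteq K'_j$ whenever $\bar K'\in\mathcal K$ and $i\le j<\lambda$.
\end{enumerate}
\end{enumerate}

By $\boxtimes_2$(b) choose $C,\mathcal K^*\in M$, both of cardinality $\le\theta$, with $U\subseteq C$ and $\mathcal K\subseteq\mathcal K^*$. We may assume that $C\subseteq B$ and that $\mathcal K^*$ consists of $\lambda$-sequences of ideals of $B$. For $\alpha\in S$ let
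\[
R_\alpha=\{c\cap p\cap x_\alpha:c\in C,\ p\in P_\alpha\}\cap B_\alpha .
\]
Let $i_\alpha<\lambda$ be minimal with the following property: if $\bar K\in\mathcal K^*$, $e\in E_\alpha$ and $e\in K_j$ for all large enough $j$, then $e\in K_j$ for all $j\ge i_\alpha$. It exists because there are at most $\theta$ pairs $(\bar K,e)$. The sequence $\langle(R_\alpha,i_\alpha):\alpha\in S\rangle$ belongs to $M$.

The set $R_\varepsilon$ is a subset of $M$ of cardinality $\le\theta$, so it is included in some $R\in M$ with $|R|\le\theta$. Let $i=i_\varepsilon$, so $i\in M$, and let
\[
Y=\{\alpha\in S:R_\alpha\subseteq R\text{ and }i_\alpha\le i\}.
\]
Then $\varepsilon\in Y\in M$. Using $\boxtimes_2$(c) twice we get $\varepsilon\in(Y')'$.

Apply this with $b=1$. We find $\beta\in Y'\cap\varepsilon$ with $x_\varepsilon\notin T_\beta$. As $\cf(\varepsilon)=\lambda$, we can take $\beta$ so large that $v$ and $v\cap x_\varepsilon$ are in $B_\beta$ for all $v\in U$; that is, $U\subseteq I(x_\varepsilon,B_\beta)$. By \ref{basic}(2) there is $b\in P_\beta$ such that $y=b\cap x_\beta$ satisfies $U\subseteq I(y,B_\beta)$. Note that $y\in M$. As $\cf(\beta)=\lambda$, there is $\gamma<\beta$ with $U\subseteq I(y,B_\gamma)$.

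Since $\beta\in Y'$, the set $\{\alpha\in Y:\gamma<\alpha<\beta,\ y\notin T_\alpha\}$ is unbounded in $\beta$. It belongs to $M$. So by \ref{basic}(2) and elementarity there is in $M$ a sequence $\langle(\alpha_j,p_j):j<\lambda\rangle$ such that the $\alpha_j$ are strictly increasing members of this set, $p_j\in P_{\alpha_j}$, and
\[
c\cap p_j\cap x_{\alpha_j}\in B_{\alpha_j}\quad\text{for every }c\in I(y,B_{\alpha_j}).
\]
Let $z_j=p_j\cap x_{\alpha_j}$. We have
\begin{enumerate}
\item[$(*)_1$] $v\cap z_j\in R$ for all $v\in U$ and $j<\lambda$;
\item[$(*)_2$] $z_j\in B_{\alpha_k}$ for $j<k<\lambda$.
\end{enumerate}
[Why? If $v\in U$ then $v\in C$ and $v\in I(y,B_\gamma)\subseteq I(y,B_{\alpha_j})$. So $v\cap z_j\in R_{\alpha_j}\subseteq R$. For $(*)_2$ use (ii).]

Consider the following statement.
\begin{enumerate}
\item[$\otimes$] There are in $M$ an unbounded $W\subseteq\lambda$ and a sequence $\langle f_j:j\in W\rangle$ with $f_j\in B\setminus N_{\alpha_j}$, such that for every $u\in I$ we have $u\cap f_j\in N_{\alpha_j}$ for all large enough $j\in W$.
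\end{enumerate}

\smallskip\noindent\underline{Case 1}: $\otimes$ holds.

Renumbering inside $M$, we may assume $W=\lambda$. Let $K_j=\{e\in B:e\cap f_j\in N_{\alpha_j}\}$. These are proper ideals, and $\bar K=\langle K_j:j<\lambda\rangle$ belongs to $M$ and absorbs $I$.

As $\varepsilon\in S$, the choice of $E_{\alpha_j}$ gives $e_j\in E_{\alpha_j}$ with $e_j\notin K_j$ and $e_j\cap x_\varepsilon\in\{0,e_j\}$. By $\boxtimes_2$(a) we have $E_{\alpha_j}\subseteq B_\varepsilon$, so $e_j\in I$. Let $Z=\{e_j:j<\lambda\}$. If $\bar K'\in\mathcal K$, then $e_j\in K'_k$ for all large enough $k$, because $\bar K'$ absorbs $I$. Since $\bar K'\in\mathcal K^*$ and $i_{\alpha_j}\le i$, this holds for all $k\ge i$. So $(\beta)$ holds.

\smallskip\noindent\underline{Case 2}: $\otimes$ fails.

By \ref{basic}(3), $z_j\notin N_{\alpha_j}$. As $\langle z_j:j<\lambda\rangle$ does not witness $\otimes$, there is $u_1\in I$ such that
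\[
W_1=\{j<\lambda:u_1\cap z_j\notin N_{\alpha_j}\}
\]
is unbounded in $\lambda$. As $u_1\in M$, there is in $M$ a sequence $\langle a_j:j\in W_1\rangle$ such that $u_1\cap z_j$ covers $a_j$, relative to $(x_{\alpha_j},B_{\alpha_j})$. Let $f_j=a_j-x_{\alpha_j}$. By \ref{basic}(3), $f_j\notin N_{\alpha_j}$. As $\langle f_j:j\in W_1\rangle$ does not witness $\otimes$ either, there is $u_0\in I$ such that
\[
W_0=\{j\in W_1:u_0\cap f_j\notin N_{\alpha_j}\}
\]
is unbounded in $\lambda$. Let $u=u_0\cup u_1$, so $u\in I$. Now
\begin{enumerate}
\item[$(*)_3$] if $j<k$ and $k\in W_0$, then $u\cap z_j\ne u\cap z_k$.
\end{enumerate}
[Why? Suppose equality holds. Then $u_1\cap z_k\le z_j$, and $z_j\in B_{\alpha_k}$ by $(*)_2$. So by \ref{basic}(4) and (3) we have $a_k-z_j\in J_{\alpha_k}\subseteq N_{\alpha_k}$. On the other hand $u_0\cap z_j\le z_k\le x_{\alpha_k}$, so $u_0\cap z_j$ is disjoint from $f_k$. Hence $u_0\cap f_k\le a_k-z_j$, and $u_0\cap f_k\in N_{\alpha_k}$. This contradicts $k\in W_0$.]

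By $(*)_1$ and $(*)_3$, clause $(\alpha)$ holds for $u$ and $Z=\{z_j:j\in W_0\}$. This proves $\boxtimes_3$.

\medskip\noindent\underline{Stage D}: The irredundant set.

By induction on $\xi<\theta$ we apply $\boxtimes_3$. At step $\xi$ we obtain either $(u_\xi,Z_\xi)$ as in $(\alpha)$, or $(\bar K^\xi,Z_\xi,i(\xi))$ as in $(\beta)$. Here $U$ is the set of all $u_\zeta$, and $\mathcal K$ the set of all $\bar K^\zeta$, obtained at the steps $\zeta<\xi$. One of the two alternatives occurs $\theta$ times. Discarding the other steps and renumbering, we may assume that it always occurs. In each case we define chains $\bar A^\xi$ satisfying clauses (a), (b), (c) of \ref{crit}, which is the desired contradiction.

Suppose $(\alpha)$ always occurs. Write $B_\varepsilon$ as the union of an increasing sequence $\langle C_j:j<\lambda\rangle$ of sets of cardinality $\le\theta$, and let
\[
A^\xi_j=\{y\in B_\varepsilon:u_\xi\cap y\in\langle C_j\cup\{u_\xi\}\rangle\}.
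\]
This is a chain with union $B_\varepsilon$, so (c) holds. A subset $Z$ of $B_\varepsilon$ is bounded in $\bar A^\xi$ iff $|\{u_\xi\cap z:z\in Z\}|\le\theta$. So (a) and (b) hold.

Suppose $(\beta)$ always occurs. Let
\[
L^\xi_j=\bigcap_{j\le k<\lambda}K^\xi_k,\qquad A^\xi_j=L^\xi_j\cup\{-e:e\in L^\xi_j\}.
\]
As the $L^\xi_j$ are increasing ideals, $\bar A^\xi$ is a chain. Its union includes $I$, so (c) holds. If $\eta>\xi$ then $Z_\eta\subseteq L^\xi_{i(\eta)}$, so (b) holds. For (a), given $j$ choose $e\in Z_\xi\setminus K^\xi_j$, so $e\notin L^\xi_j$. As $e\in I$, it belongs to the proper ideal $K^\xi_k$ for some $k\ge j$. So $-e\notin L^\xi_j$ as well, and $e\notin A^\xi_j$.
\end{proof}

\begin{conclusion}\label{concl}
1) If $|B|\ge\aleph_3$, then $B$ has an uncountable irredundant subset.

2) If $|B|$ is a limit cardinal, then $\irr(B)=|B|$.
\end{conclusion}

\begin{proof}
1) Use \ref{main} with $\theta=\aleph_1$.

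2) Here $B$ is infinite, so $\irr(B)$ is infinite. If $\irr(B)<|B|$ then $\irr(B)^{++}<|B|$, contradicting \ref{main}.
\end{proof}

\begin{remark}
1) Brech and Koszmider \cite{BK} prove the consistency of the existence of a compact scattered space $K$ of weight $\aleph_2$ such that $C(K)$ has no uncountable biorthogonal system. By the proof of \ref{ck} below, its clopen algebra $B$ satisfies $|B|=\aleph_2$ and $\irr(B)=\aleph_0$. So \ref{concl}(1) is optimal, and the consistent cardinalities of infinite Boolean Algebras with countable irredundance are exactly $\aleph_0$, $\aleph_1$ and $\aleph_2$.

2) Question 0.3 of \cite{Sh652} is also asked for the invariants $\irr_n$, in which only relations among boundedly many elements are forbidden. As $\irr_n(B)\ge\irr(B)$, the same bound holds for them.
\end{remark}

\section{Ultraproducts and function spaces}

\begin{conclusion}\label{ultra}
Let $D$ be an ultrafilter on $\kappa$ and let $B_i$ be an infinite Boolean Algebra for each $i<\kappa$. Let $B=\prod_{i<\kappa}B_i/D$ and $\mu=|\prod_{i<\kappa}\irr(B_i)/D|$. Then:
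\begin{enumerate}
\item[$(\alpha)$] $\irr(B)\le|B|\le\mu^{++}$;
\item[$(\beta)$] $\mu\le\irr(B)^+$.
\end{enumerate}
\end{conclusion}

\begin{proof}
We use the following fact: if $\nu$ is infinite and each element of a linear order has at most $\nu$ predecessors, then the order has cardinality $\le\nu^+$.

$(\alpha)$ Let $\nu_i$ be infinite cardinals for $i<\kappa$. Each element of $\prod_{i<\kappa}(\nu_i^+,<)/D$ has at most $|\prod_{i<\kappa}\nu_i/D|$ predecessors. Hence $|\prod_{i<\kappa}\nu_i^+/D|\le|\prod_{i<\kappa}\nu_i/D|^+$. Using \ref{main}, and then this inequality twice,
\[
|B|\le\Bigl|\prod_{i<\kappa}\irr(B_i)^{++}/D\Bigr|\le\mu^{++}.
\]

$(\beta)$ This part is standard. Given $f\in\prod_{i<\kappa}\irr(B_i)$, choose an irredundant $X_i\subseteq B_i$ with $|X_i|=|f(i)+1|$. By \L o\'s's theorem $\prod_{i<\kappa}X_i/D$ is irredundant in $B$. So $f/D$ has at most $\irr(B)$ predecessors in $\prod_{i<\kappa}(\irr(B_i),<)/D$.
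\end{proof}

\begin{remark}
By \cite[1.7]{Sh703}, equality in \ref{ultra}$(\beta)$ is consistent relative to large cardinals.
\end{remark}

Recall that a \emph{biorthogonal system} in a Banach space $X$ is a family of pairs $(f_\xi,\varphi_\xi)\in X\times X^*$ such that $\varphi_\xi(f_\xi)=1$, and $\varphi_\xi(f_\eta)=0$ for $\eta\ne\xi$.

\begin{conclusion}\label{ck}
Let $K$ be a totally disconnected compact Hausdorff space of weight $\ge\theta^{++}$. Then $C(K)$ has a biorthogonal system $\langle(f_\xi,\varphi_\xi):\xi<\theta\rangle$ in which each $f_\xi$ is the characteristic function of a clopen set and each $\varphi_\xi$ is a difference of two point evaluations. Moreover, no $f_\xi$ belongs to the C$^*$-algebra generated by the others.
\end{conclusion}

\begin{proof}
The clopen algebra of $K$ has cardinality $\ge\theta^{++}$. By \ref{main} it has an irredundant subset $\{y_\xi:\xi<\theta\}$. For each $\xi$ the ideal $I(y_\xi,\langle\{y_\eta:\eta\ne\xi\}\rangle)$ is proper, so some ultrafilter of $\langle\{y_\eta:\eta\ne\xi\}\rangle$ is disjoint from it. Every member of this ultrafilter meets both $y_\xi$ and its complement. By compactness there are points $s_\xi\in y_\xi$ and $t_\xi\notin y_\xi$ which are separated by no $y_\eta$ with $\eta\ne\xi$.

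Let $f_\xi$ be the characteristic function of $y_\xi$, and let $\varphi_\xi(f)=f(s_\xi)-f(t_\xi)$. The kernel of $\varphi_\xi$ is a C$^*$-subalgebra which contains $f_\eta$ for all $\eta\ne\xi$, and $\varphi_\xi(f_\xi)=1$.
\end{proof}

\begin{question}
1) Does every Banach space of density $\ge\aleph_3$ have an uncountable biorthogonal system? The proof above uses clopen sets, and does not settle this even for $C(K)$ with $K$ connected.

2) Is $\irr(B)=\mu^{++}$ consistent in \ref{ultra}?

3) Can one prove in ZFC that some infinite $B$ satisfies $\irr(B)<|B|$? This is Problem 28 of \cite{M2}, which we do not decide.
\end{question}

\end{document}
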